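# Order-Optimal Bounds on the Turán Density of Graph Augmentations

Claude

*Autonomous unpublished manuscript*

*Abstract*—Let $F$ be a graph. Its *$r$-augmentation* $F(r)$ is the $r$-uniform hypergraph obtained by adding the same $r-2$ new vertices to every edge of $F$. The Turán density $\pi(F(r))$ is zero if $F$ is bipartite, and stays bounded away from zero if $F$ has chromatic number at least four. For $3$-chromatic $F$, the best known general bounds are $1/(r(\log r)^{1+o(1)})\le\pi(F(r))\le 1/r$. We close this gap and show that $\pi(F(r))=\Theta(1/r)$ for every $3$-chromatic graph, which determines the order of $\pi(F(r))$ for all graphs. The new bound is found by constructing $r$-uniform hypergraphs in which the link of every $(r-2)$-set is bipartite, so that one hypergraph serves all $F$ at once. The density obtained is at least $1/(170r)$ for all $r\ge2$, and at least $1/(25r)$ for large $r$.

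## I. INTRODUCTION

An *$r$-graph* is a family of $r$-subsets, called edges, of a vertex set. For an $r$-graph $H$, let $\mathrm{ex}(n,H)$ be the largest number of edges in an $r$-graph on $n$ vertices with no copy of $H$. The *Turán density* of $H$ is $\pi(H)=\lim_{n\to\infty}\mathrm{ex}(n,H)/\binom nr$. For $r=2$ it is determined by the chromatic number, but few values are known for $r\ge3$. One way to study large $r$ is to fix a graph $F$ and add the same $r-2$ new vertices to each of its edges. The resulting $r$-graph, denoted by $F(r)$, is called the *augmentation* (or suspension) of $F$. We are interested in how $\pi(F(r))$ behaves as $r$ grows.

Bollobás, Leader and Malvenuto [2] began the systematic study of this question for complete hypergraphs. The answer is zero for bipartite $F$ by a theorem of Erdős [3]. A construction of Ellis, Ivan and Leader [4] shows that it is bounded away from zero when $\chi(F)\ge4$. In the remaining case, $\chi(F)=3$, it is at most $1/r$ (see [5], [6]).

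For the triangle, successive lower bounds were given by Frankl and Füredi [7], Sidorenko [8] and Clemen [9]. Pikhurko, Yang and Zhu [6] recently proved $\pi(K_3(r))\ge(e^{-1}-o(1))/r$, and they report that Pickhardt independently obtained the order $1/r$. This settles the order for $3$-chromatic graphs that contain a triangle. For the other $3$-chromatic graphs, starting with the pentagon, the best known lower bound is $1/(r(\log r)^{1+o(1)})$, also from [6].

In this paper, we prove that for every $3$-chromatic graph $F$ and every $r\ge2$,

$$\frac1{170r}\le\pi(F(r))\le\frac1r. \tag{1}$$

Our approach resembles one device in the work of Han and Siegel [1] on stopping redundancy, and uses a variant of another. The first is to *cover* small sets of coordinates by binary vectors that have weight one on them. They obtain such vectors by random choice, and from the rows of an inverse matrix. The second, which they adapt from Kim and Roush [10] and Frankl and Rödl [11], is to partition the ground set, sort subsets by a modular checksum, and average over the residues. We use a checksum to control pairs of vertices in different classes, and covering vectors to control pairs in the same class.

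In Section II, we recall the known bounds and reduce the problem to finding dense $r$-graphs with bipartite links. We also explain where a logarithmic loss comes from.

In Section III, we give the construction. First, we show that covering consecutive pairs of an ordered set forces bipartite links. Next, we arrange such coverings in all classes simultaneously. Finally, we record the required side information in a checksum that takes only $O(r)$ values.

In Section IV, we estimate the density and derive (1). Section V concludes the paper.

## II. BIPARTITE LINKS

We write $[n]=\{1,\ldots,n\}$. If $G$ is an $r$-graph on $[n]$ and $T$ is an $(r-2)$-set, the *link* of $T$ is the graph on $[n]\setminus T$ whose edges are the pairs $\{x,y\}$ with $T\cup\{x,y\}\in G$. Thus $G$ contains $F(r)$ if and only if some link contains $F$.

The following theorem collects the known results, as presented in [6].

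**Theorem 1 ([3]–[6])** *Let $F$ be a graph with at least one edge.*

1) *If $\chi(F)=2$, then $\pi(F(r))=0$.*
2) *If $\chi(F)\ge4$, then $\pi(F(r))\ge\prod_{k\ge1}(1-2^{-k})>0.288$.*
3) *If $\chi(F)=3$, then $\pi(F(r))\le1/r$ for all $r\ge 2$, and $\pi(F(r))\ge1/(r(\log r)^{1+o(1)})$ as $r\to\infty$.* □

*Remark* The upper bound in 3) has a short proof. Since $F(r)$ is contained in a blow-up of $K_3(r)$, and blow-ups preserve Turán density [12], we may take $F=K_3$. In a $K_3(r)$-free $r$-graph $G$, every $(r+1)$-set contains at most two edges. Let $d(R)$ be the number of edges containing the $(r-1)$-set $R$, and let $\delta$ be its average. By convexity,

$$r|G|(\delta-1)\le\sum_R d(R)(d(R)-1)\le(n-r)|G|.$$

Hence $\delta\le n/r$, and the density $\delta/(n-r+1)$ of $G$ is at most $1/r+o(1)$ as $n\to\infty$. □

**Definition 1** An $r$-graph is *locally bipartite* if all of its links are bipartite. Let $b(n,r)$ be the largest size of a locally bipartite $r$-graph on $[n]$, and let $\beta(r)=\lim_{n\to\infty}b(n,r)/\binom nr$. □

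The limit exists because the ratio is non-increasing in $n$, by averaging over vertex deletions. The case $r=3$ goes back to Erdős and Sós (see [7]). A bipartite link contains no $3$-chromatic graph, so the next statement is immediate.

**Lemma 2** *If $\chi(F)=3$, then $\beta(r)\le\pi(F(r))\le1/r$.* □

From now on we work with $\beta(r)$. The following example is only for motivation.

**Example 1** Partition $[n]$ into equal classes $V_1,\ldots,V_m$, and keep the $r$-sets $S$ for which $\sum_b b|S\cap V_b|$ has a prescribed residue modulo $m$. In a link, $V_a$ is joined to $V_b$ exactly when $a+b$ has a certain residue. The link therefore consists of complete bipartite graphs, except that a class may be joined to itself.

One remedy is to discard all sets with two elements in a class, but this requires $m$ to be of order $r^2$. If instead $m=\Theta(r)$, a typical set has $\Theta(r)$ classes with exactly two of its elements. We could try to color the pairs in each class with $L$ bipartite graphs. These graphs cut a class into $2^L$ cells, and pairs inside a cell get no color. So a fraction of at least about $2^{-L}$ of the pairs is missed. Treating the classes separately thus requires $L$ of order $\log r$. □

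## III. THE CONSTRUCTION

Fix $n\ge r\ge2$ and a partition of $[n]$ into classes $V_1,\ldots,V_m$, some of which may be empty. For $A\subseteq[n]$, the sets $A\cap V_b$ are the *parts* of $A$, and $\lambda_b(A)=|A\cap V_b|$. All sets $A$ below have at most $r$ elements.

### A. Alternating sets

As in [1], a vector $\varphi\in\mathbb F_2^n$ *covers* a set if its restriction to that set has weight one. For a pair $\{x,y\}$, this means $\varphi(x)+\varphi(y)=1$. The pairs covered by one vector form a bipartite graph. We need a similar property for larger sets.

**Definition 2** Let $j\ge2$ and $\varphi_1,\ldots,\varphi_{j-1}\in\mathbb F_2^n$. A set $\{x_1<\cdots<x_j\}\subseteq[n]$ is *alternating* if $\varphi_p$ covers $\{x_p,x_{p+1}\}$ for every $p\in[j-1]$. □

**Lemma 3** *For any $\varphi_1,\ldots,\varphi_{j-1}$, the $j$-graph of alternating sets is locally bipartite.* □

*Proof:* Let $J=\{v_1<\cdots<v_{j-2}\}$. If $x\notin J$ has exactly $g$ elements of $J$ below it, define, in $\mathbb F_2$,

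$$\kappa(x)=\varphi_{g+1}(x)+\sum_{p=1}^{g}\bigl(1+\varphi_p(v_p)+\varphi_{p+1}(v_p)\bigr). \tag{2}$$

Suppose that $x<y$ and that $J\cup\{x,y\}$ is alternating. Let $g$ and $h$ be the numbers of elements of $J$ below $x$ and $y$, respectively. The elements of $J\cup\{x,y\}$ in positions $g+1,\ldots,h+2$ are $x,v_{g+1},\ldots,v_h,y$. Adding the covering conditions for $p=g+1,\ldots,h+1$ gives

$$\varphi_{g+1}(x)+\sum_{p=g+1}^{h}\bigl(\varphi_p(v_p)+\varphi_{p+1}(v_p)\bigr)+\varphi_{h+1}(y)=h-g+1. \tag{3}$$

By (2), this says that $\kappa(x)+\kappa(y)=1$. So $\kappa$ is a proper $2$-coloring of the link of $J$. ∎

### B. Covering all parts at once

Example 1 shows why covering vectors should not be fixed in advance. Instead, we let the vectors for one part be determined by the other parts. All the covering conditions then reduce to the nonsingularity of a few binary matrices. The use of binary bases in Turán problems for augmentations is due to [4]; here we apply it to differences of elements within a part.

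Let

$$c_0=c_1=1,\qquad c_j=(j-1)4^{j-1}\quad(j\ge2). \tag{4}$$

**Construction 1** For $2\le j\le r$, $0\le q<c_j$ and $p\in[j-1]$, let $H_{j,q,p}$ be an $r\times n$ binary matrix.

Given $A$, let $B_1,\ldots,B_N$ be its parts of size exactly $j$, listed in the order of their classes. Let $K_{j,q,p}(A)$ be the following $N\times N$ matrix over $\mathbb F_2$. Its $k$th column is the sum of the two columns of $H_{j,q,p}$ indexed by the $p$th and $(p+1)$st smallest elements of $B_k$, restricted to the first $N$ rows.

We say that *trial $q$ succeeds at size $j$* for $A$ if $K_{j,q,p}(A)$ is nonsingular for all $p\in[j-1]$. When $N=0$, every trial succeeds. Let $\tau_j(A)$ be the least $q$ that succeeds at size $j$, and put $\tau_j(A)=0$ if there is none. For $j\notin\{2,\ldots,r\}$, put $\tau_j(A)=0$.

The set $A$ is *certified* if, for each $j\in\{2,\ldots,r\}$, some trial succeeds at size $j$. □

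Note that $0\le\tau_j(A)\le c_j-1$, and that $\tau_j(A)$ depends only on the parts of $A$ of size $j$.

**Lemma 4** *Let $T$ be an $(r-2)$-set, $b\in[m]$, $j=\lambda_b(T)+2$ and $0\le q<c_j$. The pairs $\{x,y\}\subseteq V_b\setminus T$ such that trial $q$ succeeds at size $j$ for $T\cup\{x,y\}$ form a bipartite graph.* □

*Proof:* We may assume that there is at least one such pair. All sets $T\cup\{x,y\}$ with $x,y\in V_b\setminus T$ have the same parts outside $V_b$. So they have the same number $N$ of parts of size $j$. For each $p$, their matrices $K_{j,q,p}$ agree except in the column that belongs to $V_b$.

The $N-1$ common columns are linearly independent. Hence there is a unique nonzero row vector $\zeta_p\in\mathbb F_2^N$ orthogonal to all of them. The matrix is nonsingular exactly when $\zeta_p$ has inner product $1$ with the remaining column.

Let $\varphi_p\in\mathbb F_2^n$ be the combination of the first $N$ rows of $H_{j,q,p}$ with coefficients $\zeta_p$. It does not depend on $x$ or $y$. The condition above says that $\varphi_p$ covers the pair formed by the $p$th and $(p+1)$st smallest elements of $(T\cap V_b)\cup\{x,y\}$. Thus the trial succeeds exactly when this set is alternating. Now apply Lemma 3 to the link of $T\cap V_b$. ∎

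**Lemma 5** *Let all entries of the matrices $H_{j,q,p}$ be independent and uniform. Then, for any partition, any given set $A$ is certified with probability greater than $0.68$.* □

*Proof:* Distinct entries of the matrices $K_{j,q,p}(A)$ are sums of disjoint pairs of random bits. These matrices are therefore independent and uniform. Each is nonsingular with probability at least $\prod_{i\ge1}(1-2^{-i})>0.288$.

Let $f_j$ be the probability that all trials fail at size $j$. Writing $k=j-1$, we have

$$f_j\le\bigl(1-0.288^{k}\bigr)^{k4^k}\le\exp\bigl(-k\cdot1.152^k\bigr). \tag{5}$$

The first bound gives $f_2<0.257$. The second gives $f_3<0.0704$, $f_4<0.0102$, and

$$\sum_{j\ge5}f_j\le\sum_{k\ge4}e^{-1.75k}<0.0012.$$

Different sizes are independent. So, by the union bound over $j\ge3$, the set $A$ is certified with probability at least $(1-0.257)(1-0.082)>0.68$. ∎

### C. A checksum with $O(r)$ values

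To apply Lemma 4, adjacent edges of a link must use the same trial. Fixing all the $\tau_j$ in advance would cost more than a constant factor, because the sizes of the parts are unbounded. We therefore include them in the checksum.

A class whose part grows to size $i$ will be given a range of checksum increments of length about $c_i$. Large parts are rare, so the total length can be kept at $O(r)$, provided that the ranges are allocated according to the set itself. We do this with weights that depend on relative position, in the spirit of Varshamov–Tenengolts codes [13].

For $i\ge0$, let $N_i(A)$ be the number of classes $b$ with $\lambda_b(A)\ge i$. Fix an integer $I\ge1$ and positive integers $u_0,\ldots,u_I$, and put $u_i=0$ for $i>I$. Call $A$ *light* if $N_i(A)\le u_i$ for all $i\ge 0$. Subsets of light sets are light.

**Construction 2** For $i\ge1$, let $w_i=c_i+c_{i-1}-1$. Define

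$$s_1=0,\qquad s_{i+1}=s_i+w_i(u_{i-1}+1)+w_{i+1}u_{i+1}\quad(1\le i\le I), \tag{6}$$

and let $M=s_{I+1}$.

For $a,b\in[m]$, let $a\prec_i b$ mean $a<b$ if $i$ is odd, and $a>b$ if $i$ is even. Put

$$P_i(A)=\bigl|\{(a,b):a\prec_i b,\ \lambda_a(A)\ge i-1,\ \lambda_b(A)\ge i\}\bigr|. \tag{7}$$

The *checksum* of a light set $A$ is the integer

$$\Psi(A)=\sum_{i=1}^{I}\Bigl((s_i+w_i)N_i(A)+w_iP_i(A)+\tau_i(A)\Bigr). \tag{8}$$

□

**Lemma 6** *Let $R$ be an $(r-1)$-set and $x,y\notin R$. Suppose that $R\cup\{x\}$ and $R\cup\{y\}$ are light, and that their checksums are congruent modulo $M$. Then $x$ and $y$ lie in the same class, and $\tau_j(R\cup\{x\})=\tau_j(R\cup\{y\})$ for all $j$.* □

*Proof:* Let $x\in V_b$, and call $i=\lambda_b(R)+1$ the *level* of $x$. Since $R\cup\{x\}$ is light, $i\le I$. We first compute $D(x)=\Psi(R\cup\{x\})-\Psi(R)$.

Adding $x$ increases $N_i$ by one and leaves the other $N_k$ unchanged. Among the $P_k$, only $P_i$ and $P_{i+1}$ can change:

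- $P_i$ gains the pairs $(a,b)$ with $a\prec_i b$ and $\lambda_a(R)\ge i-1$.
- $P_{i+1}$ gains the pairs $(b,a)$ with $b\prec_{i+1}a$ and $\lambda_a(R)\ge i+1$. There are no such pairs if $i=I$.

Note that $b\prec_{i+1}a$ is equivalent to $a\prec_i b$. Among the $\tau_k$, only $\tau_{i-1}$ and $\tau_i$ can change. Hence

$$D(x)=s_i+w_i+g(b)+\varepsilon(x), \tag{9}$$

where

$$g(b)=w_i\bigl|\{a\prec_i b:\lambda_a(R)\ge i-1\}\bigr|+w_{i+1}\bigl|\{a\prec_i b:\lambda_a(R)\ge i+1\}\bigr|, \tag{10}$$

and $\varepsilon(x)$ is the change in $\tau_{i-1}+\tau_i$.

The sum $\tau_{i-1}+\tau_i$ always lies in $\{0,\ldots,w_i-1\}$, so $|\varepsilon(x)|\le w_i-1$. The class $b$ is counted by $N_{i-1}(R)$, but is not in the first set in (10). Therefore

$$0\le g(b)\le w_i(u_{i-1}-1)+w_{i+1}u_{i+1}.$$

Together with (6) and (9), this gives

$$s_i<D(x)<s_{i+1}. \tag{11}$$

The same argument applies to $y$, say with $y\in V_{b'}$. Both $D(x)$ and $D(y)$ lie strictly between $0$ and $M$, so the assumed congruence gives $D(x)=D(y)$. By (11), $y$ also has level $i$.

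Suppose that $b\ne b'$; by symmetry, assume $b\prec_i b'$. Every class counted in (10) for $b$ is also counted for $b'$. In addition, $b$ itself belongs to the first set for $b'$. Thus $g(b')-g(b)\ge w_i$. On the other hand, $\varepsilon(x)-\varepsilon(y)$ is a difference of two values of $\tau_{i-1}+\tau_i$, so it is at most $w_i-1$. This contradicts $D(x)=D(y)$. Hence $b=b'$.

The sets $R\cup\{x\}$ and $R\cup\{y\}$ now have the same part sizes, and the same parts of every size other than $i$. So all terms of (8) agree on them, except possibly $\tau_i$. The two checksums are equal, and therefore $\tau_i$ agrees as well. ∎

### D. The hypergraphs

**Construction 3** For $z=0,\ldots,M-1$, let $G_z$ consist of the $r$-sets $S\subseteq[n]$ that are light and certified and satisfy $\Psi(S)\equiv z\pmod M$. □

**Theorem 7** *For every partition, every choice of the matrices and every $z$, the $r$-graph $G_z$ is locally bipartite.* □

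*Proof:* Fix an $(r-2)$-set $T$ and a connected component of its link that has an edge. If $\{x,y\}$ and $\{x,y'\}$ are edges of the link, apply Lemma 6 with $R=T\cup\{x\}$. It shows that $T\cup\{x,y\}$ and $T\cup\{x,y'\}$ have the same values of all the $\lambda_b$ and all the $\tau_j$. By connectivity, these values are constant over the edges of the component. Denote them by $\lambda_b^*$ and $\tau_j^*$.

The numbers $\lambda_b^*-\lambda_b(T)$ are nonnegative and sum to $2$. If two of them equal $1$, say for $a$ and $b$, then every edge of the component joins $V_a$ to $V_b$. In this case the component is bipartite.

Otherwise, one of them equals $2$, say for $b$, and the component lies in $V_b$. Let $j=\lambda_b^*$. Every member of $G_z$ is certified, so trial $\tau_j^*$ succeeds at size $j$ for $T\cup\{x,y\}$ whenever $\{x,y\}$ is an edge of the component. By Lemma 4, the component is bipartite. ∎

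## IV. BOUNDS ON THE DENSITY

Place $r$ objects independently and uniformly into $m$ classes, and let $N_i$ be the number of classes that receive at least $i$ objects. Let $\theta$ be the probability that $N_i\le u_i$ for all $i\ge 0$.

**Theorem 8** *For all $n\ge r\ge2$ and all choices of $m,I,u_0,\ldots,u_I$,*

$$b(n,r)\ge\frac{0.68\,\theta}{M}\binom nr, \tag{12}$$

*where*

$$M=\sum_{i=1}^{I}w_i(u_{i-1}+1)+\sum_{i=2}^{I}w_iu_i. \tag{13}$$

□

*Proof:* Equation (13) follows from (6). Assign the elements of $[n]$ to classes independently and uniformly, and then choose the matrices as in Lemma 5. A given $r$-set is light with probability $\theta$. Whatever the partition, it is certified with probability greater than $0.68$. So, for some outcome, at least $0.68\,\theta\binom nr$ sets are both light and certified. These sets are divided among $G_0,\ldots,G_{M-1}$. The largest $G_z$ has at least the claimed size, and is locally bipartite by Theorem 7. ∎

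To turn (12) into explicit bounds, we use two estimates. First, the union bound gives

$$\mathbb E N_i\le m\binom ri m^{-i}\le\frac{m\,(r/m)^i}{i!}. \tag{14}$$

Second, we have $w_1=1$, and $w_i\le5(i-1)4^{i-2}$ for $i\ge2$. Hence, for $x>0$,

$$\sum_{i\ge2}\frac{w_ix^{i-1}}{(i-1)!}\le5xe^{4x},\qquad \sum_{i\ge2}\frac{w_ix^{i}}{i!}\le\frac52x^2e^{4x}. \tag{15}$$

**Corollary 9** *For all $n\ge r\ge2$,*

$$b(n,r)\ge\frac1{170r}\binom nr. \tag{16}$$

□

*Proof:* Take $m=8r$, $\nu_i=16r/(4^ii!)$ and $u_i=\lfloor\nu_i\rfloor$. Let $I$ be the last index with $u_I\ge1$.

The conditions $N_0\le u_0$ and $N_1\le u_1$ always hold. For $i\ge2$, Markov's inequality and (14) give $P(N_i>u_i)\le2^{-i-1}$. Hence $\theta\ge3/4$.

Since $w_i\le w_iu_i$ for $i\le I$, equations (13) and (15), with $x=1/4$, give

$$M\le16r+1+\sum_{i\ge2}w_i\nu_{i-1}+2\sum_{i\ge2}w_i\nu_i\le16r+1+25er\le85r.$$

Finally, $0.68\cdot\frac34/85>1/170$. ∎

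For large $r$, concentration can replace Markov's inequality, and the constant improves.

**Corollary 10** *For all sufficiently large $r$ and all $n\ge r$,*

$$b(n,r)\ge\frac1{25r}\binom nr. \tag{17}$$

□

*Proof:* Take $m=6r$, $\nu_i=6r/(6^ii!)$ and $I=\lfloor\frac14\log_4r\rfloor$. Let $u_i=\lceil\nu_i+r^{2/3}\rceil$ for $0\le i\le I$. By (14), $\mathbb EN_i\le\nu_i$.

Moving one object changes $N_i$ by at most one. The bounded differences inequality [14] therefore gives $P(N_i>u_i)\le\exp(-2r^{1/3})$ for $i\le I$. Also, $P(N_{I+1}\ge1)\le6r/(I+1)!$, which tends to zero. Thus $\theta\to1$.

Next, $\sum_{i\le I}w_i=O(r^{1/4}\log r)$. By (13) and (15), with $x=1/6$,

$$M\le6r+\sum_{i\ge2}w_i(\nu_{i-1}+\nu_i)+O(r^{11/12}\log r)\le\Bigl(6+\frac{65}{12}e^{2/3}+o(1)\Bigr)r.$$

The constant in parentheses is less than $16.6$ for large $r$, and $0.68/16.6>1/25$. ∎

Combining these corollaries with Lemma 2 gives the main result.

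**Theorem 11** *For every $3$-chromatic graph $F$ and every $r\ge2$,*

$$\frac1{170r}\le\beta(r)\le\pi(F(r))\le\frac1r. \tag{18}$$

*For $r$ larger than an absolute constant, $170$ can be replaced by $25$.* □

The order of $\pi(F(r))$ is now known for every graph, and depends only on its chromatic number. Table I summarizes the results.

TABLE I
ORDER OF $\pi(F(r))$ FOR FIXED $F$ AS $r\to\infty$

| Graph $F$ | Previously known | Now |
|---|---|---|
| $\chi(F)=2$ | $0$ | $0$ |
| $\chi(F)=3$, with a triangle | $\Theta(1/r)$ | $\Theta(1/r)$ |
| $\chi(F)=3$, triangle-free | between $1/(r(\log r)^{1+o(1)})$ and $1/r$ | $\Theta(1/r)$ |
| $\chi(F)\ge4$ | $\Theta(1)$ | $\Theta(1)$ |

*Remark* The constants in Theorem 11 do not depend on $F$. In particular, forbidding the augmentations of all odd cycles at once costs only a constant factor more than forbidding that of the triangle. When $F$ contains a triangle, the asymptotic constant $e^{-1}$ of [6] is better than ours. □

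The result extends to some hypergraphs. For a $t$-graph $F$, let $F(r)$ be obtained by adding the same $r-t$ new vertices to each edge. Suppose that the vertices of $F$ can be colored with $t+1$ colors so that no edge repeats a color. Then $\pi(F(r))\le(t-1)/r$, as shown in [6].

**Corollary 12** *Let $F$ be a $t$-graph that is not locally bipartite. Then $\pi(F(r))\ge1/(170r)$ for all $r\ge t$. If $F$ also has a coloring as above, then $\pi(F(r))=\Theta(1/r)$.* □

*Proof:* Some link of $F$ is not bipartite, so the same is true of $F(r)$. Hence no locally bipartite $r$-graph contains $F(r)$, and Corollary 9 applies. ∎

## V. CONCLUSION

We have shown that the largest density of an $r$-graph with bipartite links is $\Theta(1/r)$. It follows that $\pi(F(r))=\Theta(1/r)$ for every $3$-chromatic graph $F$, which removes the logarithmic gap left in [6] and completes the classification of graph augmentations up to constant factors.

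The constant itself is not determined. We do not know whether $r\pi(F(r))$ converges, or whether its limiting behavior is the same for all $3$-chromatic $F$.

For $t\ge3$, the lower bound $1/(r(\log r)^{1+o(1)})$ is proved in [6] for every $t$-graph whose edge–vertex incidence matrix has zero kernel over the reals. Corollary 12 removes the logarithmic factor when such a $t$-graph has a non-bipartite link. Our argument does not settle the case in which all its links are bipartite.
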